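\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}
\title[Ruzsa's problem in several variables and modulo few primes]{Ruzsa's problem for polynomials over finite fields in several variables and modulo few primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Nguyen proved that a map $\F_q[t]\to\F_q[t]$ preserving congruences modulo all primes is a polynomial if its values at arguments of large degree $n$ have degree less than $q^n/(27qn)$. We find the optimal bound in any number of variables. It is asymptotic to $q^{n+1}/(q-1)$ in one variable, and it is smaller by the factor $1-1/p+1/(pq)$ in two or more variables, where $p$ is the characteristic. We also show that most of the congruences can be dropped. For each integer $k\geq 2$, any $q^{(1-1/k+\epsilon)n}$ primes of degree at most $n$ suffice for maps of growth $q^{(1-1/k-\epsilon)n}$. For a random set of primes we obtain the optimal constant.
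\end{abstract}

\maketitle

\section{Introduction}
Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. In 1971, Ruzsa \cite{Ruz71} conjectured that polynomials are the only maps $f:\N_0\to\Z$ such that:
\begin{itemize}
\item[(P1)] $f(n+k)\equiv f(n)\bmod k$ for all $n\in\N_0$ and $k\in\N$;
\item[(P2)] $\limsup_{n\to\infty}|f(n)|^{1/n}<\mathrm{e}$.
\end{itemize}
Hall \cite{Hal71} and Ruzsa proved this with $\mathrm{e}-1$ in place of $\mathrm{e}$. Building on \cite{PZ84}, Zannier \cite{Zan96} reached $\mathrm{e}^{0.75}$ using only prime moduli; see \cite{DR22,Del25} for later work. Kuperberg \cite{Kup20} assumed (P1) only for $k$ in a set of primes of density $\delta$. She obtained the bound $\mathrm{e}^{2\delta/3}$ and conjectured that the right bound is $\mathrm{e}^{\delta}$.

We study the corresponding problems over $\cA=\F[t]$, where $\F$ is a field of characteristic $p$ with $q$ elements. Put $\cK=\F(t)$, and let $\cA_{<n}$ and $\cA_{\leq n}$ consist of the elements of degree less than $n$ and at most $n$. A \emph{prime} is a monic irreducible element of $\cA$. We write $\cP$ for the set of primes and $\cP_n$ for those of degree $n$. For $S\subseteq\cP$, let
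$$\Pi_n(S)=\prod_{P\in S,\ \deg(P)\leq n}P\quad\text{and}\quad d_n(S)=\deg(\Pi_n(S)).$$
Since $q^n-O(q^{n/2})\leq n|\cP_n|\leq q^n$, the number $d_n:=d_n(\cP)$ is less than, and asymptotic to,
$$D_n:=\frac{q^{n+1}}{q-1}.$$

A map $f:\cA^r\to\cA$ is a \emph{polynomial map} if it is induced by an element of $\cK[X_1,\ldots,X_r]$. We call it \emph{$S$-compatible} if:
\begin{itemize}
\item[(P3)] $f(A+PB)\equiv f(A)\bmod P$ for all $A,B\in\cA^r$ and $P\in S$.
\end{itemize}
Its growth is measured by
$$h_n(f)=\max\bigl(\{0\}\cup\{\deg(f(A)):\ A\in\cA_{\leq n}^r\}\bigr).$$
Our starting point is the main result of \cite{BN21}, which we have not seen improved in the literature.

\begin{theorem}[Bell--Nguyen, 2021]\label{thm:BN}
A $\cP$-compatible map $f:\cA\to\cA$ with $h_n(f)<q^n/(27qn)$ for all large $n$ is a polynomial map.
\end{theorem}

For every $S$, a construction of Hall--Woodall type gives non-polynomial $S$-compatible maps with $h_n(f)\leq d_n(S)$ (Proposition~\ref{prop:HW}). Thus $d_n(S)$ is the natural barrier, and Bell and Nguyen asked \cite[Section~4]{BN21} whether $h_n(f)\leq(1-\epsilon)d_n$ is enough in Theorem~\ref{thm:BN}. The same question can be asked for any $r$ and any $S$. To state our answers, we define
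\begin{align*}
\theta(f)&=\limsup_{n\to\infty}\frac{h_n(f)}{d_n}, & \delta(S)&=\liminf_{n\to\infty}\frac{d_n(S)}{d_n},\\
\beta(f)&=\limsup_{n\to\infty}\frac{\log_q(1+h_n(f))}{n}, & \alpha(S)&=\liminf_{n\to\infty}\frac{\log_q(1+d_n(S))}{n}.
\end{align*}

Our first result gives the optimal bound in every dimension. The natural barrier is correct only for $r=1$. For $r\geq 2$, the optimal constant is
$$\kappa:=1-\frac1p+\frac1{pq}.$$

\begin{theorem}\label{thm:main}
Suppose that $\delta(S)=1$ and that $f:\cA^r\to\cA$ is $S$-compatible.
\begin{itemize}
\item[(a)] If $\theta(f)<\kappa$ then $f$ is a polynomial map. For every $r\geq 2$, there is a non-polynomial $\cP$-compatible map $f_0:\cA^r\to\cA$ with $\theta(f_0)=\kappa$.
\item[(b)] If $r=1$ and $h_n(f)<d_n(S)$ for all large $n$ then $f$ is a polynomial map. This becomes false if $<$ is replaced by $\leq$.
\end{itemize}
\end{theorem}

Our second result allows far fewer congruences. It assumes nothing about $S$ except its size.

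\begin{theorem}\label{thm:few}
Let $S\subseteq\cP$. An $S$-compatible map $f:\cA^r\to\cA$ is a polynomial map in each of the following cases:
\begin{itemize}
\item[(a)] $\delta(S)\geq\dfrac sp$ and $\theta(f)<\dfrac{s-1}{p}+\dfrac1{pq}$ for some integer $s$ with $2\leq s\leq p$;
\item[(b)] $\delta(S)>0$ and $\theta(f)<c$, where $c>0$ depends only on $q$ and $\delta(S)$;
\item[(c)] $\beta(f)<1-\dfrac1k<\alpha(S)$ for some integer $k\geq 2$.
\end{itemize}
\end{theorem}

By (b), Theorem~\ref{thm:BN} holds for every set of primes of positive lower density. By (c), maps of growth $q^{0.49n}$ need only be tested against $q^{0.51n}$ of the primes of degree at most $n$. The examples in Section~\ref{sec:examples} show how sharp these statements are. The bound in (a) is optimal when $s=p$, and for every $s$ when $q=p$. In (c), neither inequality can be relaxed while the other is kept. Moreover, the exponent $1/2$ is a true limit: there are a set $S$ with $\alpha(S)=1/2$ and a non-polynomial $S$-compatible map with $h_n(f)=n$.

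The examples also show that the analogue of Kuperberg's conjecture over $\cA$ is false for every $q$, even in one variable. Nevertheless, it is true for almost every set of primes, including very thin ones.

\begin{theorem}\label{thm:random}
Fix integers $1\leq k_n\leq|\cP_n|$ with $k_n\to\infty$. Form $S$ by choosing, independently for each $n$, a uniformly random subset of $\cP_n$ of size $k_n$. With probability one, the following holds. Every $S$-compatible map $f:\cA^r\to\cA$ which satisfies
$$\limsup_{n\to\infty}\frac{h_n(f)}{d_n(S)}<1,$$
and which also satisfies $\theta(f)<\kappa$ if $r\geq 2$, is a polynomial map.
\end{theorem}

So if $k_n/|\cP_n|\to\delta>0$, the threshold for $\theta(f)$ is almost surely $\delta$ when $r=1$ and $\min(\delta,\kappa)$ when $r\geq2$.

All the proofs begin with one reduction. Below the natural barrier, the differences of $f$ of high order vanish, and so we may replace $f$ by a map which is additive in each of several variables. For dense $S$, we then study the expansion of this map in Carlitz polynomials. The constant $\kappa$ arises from an induction on the number of variables, which forces the expansion to be diagonal from some point on. For thin $S$, we use auxiliary functions, as in \cite{PZ84,BN21}, to find an algebraic relation among the dilates $u(t^iX)$ of an additive map $u$. Such a relation makes $\beta(u)$ a rational number with small denominator, and this produces the exponents $1-1/k$.

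\section{An interpolation series}
The following is a version of \cite[Lemma~2.1]{BN21}.

\begin{lemma}\label{lem:vanishing}
Let $N\in\N$ and let $g:\cA^r\to\cA$ be $S$-compatible. If $g$ vanishes on $\cA_{<N}^r$ and $h_n(g)<d_n(S)$ for every $n\geq N$ then $g=0$.
\end{lemma}
\begin{proof}
Suppose that $g$ vanishes on $\cA_{<n}^r$ for some $n\geq N$. This set meets every residue class modulo a prime of degree at most $n$, so $\Pi_n(S)$ divides all values of $g$. As $h_n(g)<d_n(S)$, the map $g$ vanishes on $\cA_{\leq n}^r$. The lemma follows by induction.
\end{proof}

Put $\tau_i=t^{q^i}$. The Carlitz polynomials are the $\F$-linear polynomials
\begin{equation}\label{eq:E}
E_i(X)=\sum_{j=0}^i\frac{X^{q^j}}{\prod_{0\leq l\leq i,\ l\neq j}(\tau_j-\tau_l)}\qquad(i\in\N_0).
\end{equation}
For $A\in\cA$ we have $A^{q^j}=A(\tau_j)$, so $E_i(A)$ is the divided difference of $A$ at the nodes $\tau_0,\ldots,\tau_i$. The first two facts below are standard properties of divided differences. The third follows from $\tau_j-\tau_l=(\tau_{j-l}-t)^{q^l}$ for $j>l$.
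\begin{itemize}
\item[(E1)] $E_i(t^n)=0$ for $n<i$. For $n\geq i$, it is the sum of all monomials of degree $n-i$ in $\tau_0,\ldots,\tau_i$, and so has degree $(n-i)q^i$. In particular, $E_i(t^i)=1$ and $E_i(\cA)\subseteq\cA$.
\item[(E2)] $E_i^q=E_i+(\tau_{i+1}-t)E_{i+1}$.
\item[(E3)] The coefficients of $E_i$ are integral at every prime of degree greater than $i$.
\end{itemize}

From now on, a \emph{monomial} in $r$ variables means a finite product
$$M=\prod_{l=1}^r\prod_{i\geq0}E_i(X_l)^{m_{l,i}}\quad\text{with $0\leq m_{l,i}<q$}.$$
Its \emph{level} is the largest $i$ that occurs, and $M=1$ has level $0$. A monomial of level $n\geq1$ vanishes on $\cA_{<n}^r$.

The basis in the next lemma is due to Carlitz \cite{Car40}. Part (c) is modelled on the criteria of Hall \cite{Hal71} and Delaygue--Rivoal \cite{DR22}; see \cite{Wag74,LS18} for related results over $\cA$.

\begin{lemma}\label{lem:expansion}
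\begin{itemize}
\item[(a)] The monomials of level at most $n$ form a basis of the $\cA$-module of maps $\cA_{\leq n}^r\to\cA$. Hence every $f:\cA^r\to\cA$ has a unique expansion $f=\sum_Ma_MM$ with $a_M\in\cA$.
\item[(b)] $f$ is a polynomial map if and only if its expansion is finite.
\item[(c)] $f$ is $S$-compatible if and only if $\Pi_n(S)\mid a_M$ for every $n$ and every $M$ of level $n$.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix $(E_i(t^j))_{i,j\leq n}$ is unitriangular. Therefore the $n+1$ coordinate functions $\cA_{\leq n}\to\F$ are $\cA$-linear combinations of $E_0,\ldots,E_n$. Every map $\cA_{\leq n}^r\to\cA$ is a polynomial over $\cA$ in the coordinates, hence in the $E_i(X_l)$ with $i\leq n$. Using (E2) and the vanishing of $E_{n+1}$ on $\cA_{\leq n}$, we can make all exponents less than $q$. So the $q^{r(n+1)}$ monomials of level at most $n$ span a free module of that rank, and (a) follows.

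In one variable there is exactly one monomial of each degree, so the monomials form a $\cK$-basis of $\cK[X_1,\ldots,X_r]$. Expansions with coefficients in $\cK$ are also unique, and (b) follows.

For (c), let $P\in\cP_n$ and let $g$ be the sum of the terms $a_MM$ of level at least $n$. By (E3), the map $f-g$ is $\{P\}$-compatible. Since $g$ vanishes on the complete residue system $\cA_{<n}^r$, the map $f$ is $\{P\}$-compatible if and only if $g/P$ takes values in $\cA$. By (a), this means that $P\mid a_M$ for all $M$ of level at least $n$.
\end{proof}

\section{A reduction to multi-additive maps}
Let $\cE=\{1,p,\ldots,q/p\}$. A \emph{form} of type $(e_1,\ldots,e_m)\in\cE^m$ is a map $g:\cA^m\to\cA$ which is additive in each variable and satisfies
$$g(\lambda_1X_1,\ldots,\lambda_mX_m)=\lambda_1^{e_1}\cdots\lambda_m^{e_m}g(X_1,\ldots,X_m)\quad\text{for $\lambda_1,\ldots,\lambda_m\in\F$}.$$
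For $I=(i_1,\ldots,i_m)\in\N_0^m$, write $|I|=\max_ki_k$ and $t^I=(t^{i_1},\ldots,t^{i_m})$. The values of $g$ on $\cA_{\leq n}^m$ are $\F$-linear combinations of the $g(t^I)$ with $|I|\leq n$. By the triangularity in (E1), the forms of the given type are exactly the maps with an expansion
\begin{equation}\label{eq:form}
g=\sum_{I\in\N_0^m}c_I\prod_{k=1}^mE_{i_k}(X_k)^{e_k},\qquad c_I\in\cA.
\end{equation}

\begin{proposition}\label{prop:reduction}
Let $f:\cA^r\to\cA$ be a non-polynomial $S$-compatible map with $h_n(f)<d_n(S)$ for all large $n$. Then there exist a non-polynomial $S$-compatible form $g$ as in \eqref{eq:form} and a constant $C$ such that
$$h_n(g)\leq\max(h_n(f),Cn)\quad\text{for every $n\geq1$}.$$
If $r=1$, we can also require that
\begin{equation}\label{eq:digits}
\sum_{k=1}^me_kq^{i_k}\leq(1-p^{-m})q^{|I|+1}\quad\text{whenever $c_I\neq0$}.
\end{equation}
\end{proposition}
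\begin{proof}
Call the additive maps $E_i(X_l)^e$ with $e\in\cE$ \emph{letters}. Writing the exponents in base $p$, we express each monomial uniquely as a product $M=Y_1\cdots Y_w$ of letters, none of which is used more than $p-1$ times. We call $w$ the \emph{weight} of $M$.

For $B\in\cA^r$, let $\Delta_Bf(X)=f(X+B)-f(X)$. Any $w+1$ of these operators annihilate $M$, and
\begin{equation}\label{eq:polarization}
\Delta_{B_1}\cdots\Delta_{B_w}M=\sum_{\sigma}\prod_{k=1}^wY_{\sigma(k)}(B_k),
\end{equation}
where $\sigma$ runs over the permutations of $\{1,\ldots,w\}$. Each product on the right is a monomial in the $rw$ entries of $B_1,\ldots,B_w$. It has the same level as $M$ and it determines $M$. Its multiplicity in \eqref{eq:polarization} is a product of factorials of integers less than $p$, so it is non-zero in $\F$.

We first show that the weights occurring in the expansion of $f$ are bounded. Choose $N\in\N$ with $h_n(f)<d_n(S)$ for $n\geq N$, and let $w_0=pq^{rN}$. The map
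$$G(X,B_1,\ldots,B_{w_0})=\Delta_{B_1}\cdots\Delta_{B_{w_0}}f(X)$$
is $S$-compatible and $h_n(G)\leq h_n(f)$. If all the $B_k$ lie in $\cA_{<N}^r$ then $p$ of them coincide, and $G$ vanishes because $\Delta_B^p=0$. By Lemma~\ref{lem:vanishing}, we get $G=0$. Now fix $n$, and let $w$ be the largest weight of a monomial of level at most $n$ occurring in $f$, if there is one. By \eqref{eq:polarization} and Lemma~\ref{lem:expansion}(a), some $w$-fold difference of the restriction of $f$ to $\cA_{\leq n}^r$ is non-zero. Hence $w<w_0$.

The expansion of $f$ is infinite, so there is a largest weight $m\geq1$ which occurs infinitely often. Let $f_1$ be obtained by deleting the finitely many terms of larger weight. It is $S$-compatible by Lemma~\ref{lem:expansion}(c), and $h_n(f_1)\leq\max(h_n(f),Cn)$ for some $C$. By \eqref{eq:polarization}, the expansion of $\Delta_{B_1}\cdots\Delta_{B_m}f_1(0)$ consists of infinitely many monomials
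$$\prod_{k=1}^mE_{i_k}(B_{k,l_k})^{e_k},$$
where $B_{k,l}$ is the $l$-th entry of $B_k$. Fix a choice of $(l_k,e_k)_{k\leq m}$ that occurs infinitely often. Put $B_{k,l_k}=X_k$ and set all the other entries equal to $0$. This gives a map $H(X_1,\ldots,X_m)$. The characters $\lambda\mapsto\lambda^e$ of $\F^*$ with $e\in\cE$ are distinct, so
$$g=(-1)^m\sum_{\lambda_1,\ldots,\lambda_m\in\F^*}\lambda_1^{-e_1}\cdots\lambda_m^{-e_m}H(\lambda_1X_1,\ldots,\lambda_mX_m)$$
retains exactly the terms belonging to our choice. Thus $g$ is a non-polynomial form. By construction, it is $S$-compatible and $h_n(g)\leq h_n(f_1)$.

Finally, let $r=1$ and $c_I\neq0$. The $m$ numbers $e_kq^{i_k}$ are powers of $p$ less than $q^{|I|+1}$, and none occurs more than $p-1$ times. Their sum is therefore at most $(p-1)(p^{-1}+\cdots+p^{-m})q^{|I|+1}$, which is \eqref{eq:digits}.
\end{proof}

\section{A result for dense sets of primes}
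We first bound how fast a polynomial form can grow in one step.

\begin{lemma}\label{lem:extrapolation}
Let $F$ be a form of type $(e_1,\ldots,e_m)$ whose terms all have level at most $n$. If $j\geq n$ and $|I|\leq j+1$ then
$$\deg(F(t^I))\leq h_j(F)+\frac{q^{n+1}-1}{q-1}\sum_{k:\ i_k=j+1}e_k.$$
\end{lemma}
\begin{proof}
Write $\prod_{i=0}^n(Z-\tau_i)=Z^{n+1}-\sum_{l=0}^n\gamma_lZ^l$, so that $\deg(\gamma_l)\leq1+q+\cdots+q^n$. By \eqref{eq:E}, for $i\leq n$ and $e\in\cE$ we have
$$E_i(t^{j+1})^e=\sum_{l=0}^n\gamma_l^eE_i(t^{j-n+l})^e.$$
Substitute this in each variable for which $i_k=j+1$.
\end{proof}

The point of the next proposition is that $N_0$ does not depend on the number of variables.

\begin{proposition}\label{prop:dense}
Let $2\leq s\leq p$ be an integer, let $\delta(S)\geq s/p$, and let $0<\rho<(s-1)/p+1/(pq)$. There exists $N_0$ with the following property. If $N\geq N_0$ and $g$ is an $S$-compatible form as in \eqref{eq:form} with
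$$h_n(g)\leq\rho D_n\quad\text{for every $n\geq N$},$$
then $c_I=0$ whenever $|I|>N$.
\end{proposition}
\begin{proof}
We have $d_{n+1}(S)\geq(s/p-o(1))D_{n+1}$ and $\rho<s/p\leq1$. We also have
$$\frac spD_{n+1}+\frac{s-1}{p}q^{n+2}=\left(\frac{s-1}p+\frac1{pq}\right)D_{n+2}.$$
So we can choose $N_0$ such that, for every $n\geq N_0$,
\begin{align}
d_{n+1}(S)&>\rho D_{n+1},\label{eq:N1}\\
d_{n+1}(S)&>(\rho+sq/p-1)D_n,\label{eq:N2}\\
d_{n+1}(S)+(s-1)q^{n+2}/p&>\rho D_{n+2}.\label{eq:N3}
\end{align}
We argue by induction on $m$, for all $N\geq N_0$ at once.

\emph{Step 1: if $c_I\neq0$ and $|I|>N$ then all entries of $I$ are equal.} This is trivial for $m=1$. Let $m\geq2$ and $|I|=n+1>N$, and suppose that some entry, say $i_1$, is at most $n$. For $A\in\cA_{\leq n}$, the $S$-compatible form $g(A,X_2,\ldots,X_m)$ satisfies the hypothesis with $n$ in place of $N$. By induction, its coefficient of index $(i_2,\ldots,i_m)$ is zero:
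$$\sum_{i=0}^nc_{(i,i_2,\ldots,i_m)}E_i(A)^{e_1}=0.$$
Taking $A=1,t,\ldots,t^n$ in turn, we get $c_I=0$.

\emph{Step 2: the diagonal coefficients vanish.} Suppose that $c:=c_{(n+1,\ldots,n+1)}\neq0$ for some $n\geq N$. By Lemma~\ref{lem:expansion}(c) and \eqref{eq:N1},
$$\deg(c)\geq d_{n+1}(S)>h_{n+1}(g).$$
Let $F$ be the sum of the terms of $g$ of level at most $n$, so that $h_n(F)=h_n(g)$. By Step 1, every term of level greater than $n+1$ vanishes when $\deg(X_1)\leq n+1$. Hence
\begin{equation}\label{eq:g and F}
g=F+c\prod_{k=1}^mE_{n+1}(X_k)^{e_k}\quad\text{on $\cA_{\leq n+1}\times\cA^{m-1}$}.
\end{equation}
As $E_{n+1}$ maps $\cA_{\leq n+1}$ onto $\F$, it follows that $h_{n+1}(F)=\deg(c)$. Lemma~\ref{lem:extrapolation} with $j=n$ now gives
$$d_{n+1}(S)\leq h_{n+1}(F)\leq(\rho+e_1+\cdots+e_m)D_n.$$
By \eqref{eq:N2}, the integer $e_1+\cdots+e_m$ is at least $sq/p$. Since $e_1\leq q/p$, we obtain
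$$e':=e_2+\cdots+e_m\geq(s-1)q/p>0.$$
For $m=1$ this is already a contradiction. For $m\geq2$, evaluate \eqref{eq:g and F} at $x=(t^{n+1},t^{n+2},\ldots,t^{n+2})$. The last term has degree $\deg(c)+e'q^{n+1}$ by (E1), while Lemma~\ref{lem:extrapolation} with $j=n+1$ gives
$$\deg(F(x))\leq\deg(c)+e'\,\frac{q^{n+1}-1}{q-1}<\deg(c)+e'q^{n+1}.$$
There is thus no cancellation, and
$$\rho D_{n+2}\geq\deg(g(x))=\deg(c)+e'q^{n+1}\geq d_{n+1}(S)+(s-1)q^{n+2}/p.$$
This contradicts \eqref{eq:N3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(a)]
Choose $\rho$ with $\theta(f)<\rho<(s-1)/p+1/(pq)$. As $\rho<\delta(S)$, we have $h_n(f)<d_n(S)$ for large $n$. If $f$ were not a polynomial map, Proposition~\ref{prop:reduction} would give a non-polynomial $S$-compatible form $g$ with $h_n(g)\leq\rho D_n$ for large $n$. This is impossible by Proposition~\ref{prop:dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
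The two optimality statements are proved in Section~\ref{sec:examples}. The first assertion of (a) is the case $s=p$ of Theorem~\ref{thm:few}(a).

For (b), suppose that $f$ is not a polynomial map, and let $g$ be given by Proposition~\ref{prop:reduction}, with \eqref{eq:digits}. Choose $N\in\N$ with $h_n(g)<d_n(S)$ for $n\geq N$. Put
$$\mu(I)=\frac1{q-1}\sum_{k=1}^me_kq^{i_k}\quad\text{and}\quad\nu(I)=\deg(c_I)-\mu(I).$$
If $c_I\neq0$ and $|I|=n$ then $\nu(I)\geq d_n(S)-(1-p^{-m})D_n$, which tends to infinity with $n$ because $\delta(S)=1$. So $\nu$ is not bounded above.

Let $W$ be a real number with $\nu(J)\leq W$ whenever $|J|<N$. Choose $I$ minimal, for the entrywise order, such that $\nu(I)>W$. Then $|I|\geq N$. Only indices $J\leq I$ contribute to $g(t^I)$. Since $(i-j)q^j\leq(q^i-q^j)/(q-1)$ for $i\geq j$, the contribution of $J\neq I$ has degree at most
$$\deg(c_J)+\mu(I)-\mu(J)\leq W+\mu(I)<\deg(c_I).$$
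The contribution of $I$ is $c_I$. Hence $\deg(g(t^I))=\deg(c_I)\geq d_{|I|}(S)$, contrary to the choice of $N$.
\end{proof}

\section{A result for thin sets of primes}
Under a smaller growth bound, we can pass to forms in one variable.

\begin{lemma}\label{lem:one variable}
Let $g$ be a non-polynomial $S$-compatible form with $h_n(g)\leq q^{n-2}$ for all large $n$. Then there is a non-polynomial $S$-compatible form $u$ in one variable with $h_n(u)\leq h_n(g)$ for all large $n$.
\end{lemma}
\begin{proof}
Otherwise, $m\geq 2$ and we get a polynomial map whenever we fix all but one of the variables of $g$. Take $I$ with $c_I\neq0$ and $n=|I|$ large, say with $i_1=n$. The coefficient of $E_n(X_1)^{e_1}$ in $g$ is a form in $X_2,\ldots,X_m$. By Lemma~\ref{lem:expansion}(a), it is non-zero at some $B\in\cA_{\leq n}^{m-1}$. Writing $e=e_1$, we get
$$g(X,B)=\sum_{i=0}^ja_iE_i(X)^e\quad\text{with $a_i\in\cA$, $a_j\neq0$, and $j\geq n$}.$$
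Let $\prod_{i<j}(Z-\tau_i)=\sum_{l=0}^j\gamma_lZ^l$, so that $\deg(\gamma_l)<q^j$. By \eqref{eq:E}, the sum $\sum_l\gamma_lE_i(t^{l+2})$ is $0$ for $i<j$ and $\tau_j^2$ for $i=j$. Therefore
$$a_j\tau_j^{2e}=\sum_{l=0}^j\gamma_l^e\,g(t^{l+2},B).$$
Comparing degrees gives $h_{j+2}(g)>eq^j\geq q^j$, a contradiction.
\end{proof}

The next lemma supplies our auxiliary functions.

\begin{lemma}\label{lem:dependence}
Let $N\in\N$ and let $u_0,\ldots,u_N$ be $S$-compatible forms in one variable, all of the same type. If
$$h_n(u_0)+\cdots+h_n(u_N)<d_n(S)\quad\text{for every $n\geq N$},$$
then $u_0,\ldots,u_N$ are linearly dependent over $\cA$.
\end{lemma}
\begin{proof}
The $N+1$ vectors $(u_j(t^i))_{0\leq i<N}$ in $\cK^N$ are dependent. Cramer's rule, applied to a minimal dependent subfamily, gives a non-trivial relation among them with coefficients $a_j\in\cA$ such that $\deg(a_j)\leq\sum_{l\neq j}h_N(u_l)$. The form $v=\sum_ja_ju_j$ vanishes on $\cA_{<N}$ and satisfies $h_n(v)\leq\sum_jh_n(u_j)<d_n(S)$ for $n\geq N$. By Lemma~\ref{lem:vanishing}, we have $v=0$.
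\end{proof}

The following two lemmas describe what can be deduced from the resulting relations.

\begin{lemma}\label{lem:algebraic}
Let $S$ be infinite and let $u:\cA\to\cA$ be additive and $S$-compatible. Suppose that $L(u(A))=R(A)$ for every $A\in\cA$, where $L\neq0$ and $R$ are additive polynomials over $\cK$. Then $u$ is a polynomial map.
\end{lemma}
\begin{proof}
We claim that if any map $v:\cA\to\cK$ satisfies $L(v(A))=R(A)$ for all $A$, then $R=L\circ F$ for an additive polynomial $F\in\cK[X]$. This is clear for $R=0$, and we use induction on the degree of $R$. Let $cX^a$ and $c'X^b$ be the leading terms of $L$ and $R$, where $a$ and $b$ are powers of $p$. Extend $\deg$ to $\cK$ in the usual way. As $n\to\infty$ we have $\deg(R(t^n))\to\infty$, hence $\deg(v(t^n))\to\infty$, and so
$$\frac{v(t^n)^a}{t^{nb}}\longrightarrow\frac{c'}c\quad\text{in $\F((1/t))$}.$$
Comparing degrees for two consecutive large $n$ shows that $a\mid b$. Thus $c'/c$ is a limit of $a$-th powers, so it lies in $\F((t^{-a}))$. Write $c'/c=U/V^a$ with $U,V\in\cA$. Then $U\in\F[t^a]$, and therefore $c'/c=\lambda^a$ with $\lambda\in\cK$. Replacing $v$ by $v-\lambda X^{b/a}$ and $R$ by $R-L(\lambda X^{b/a})$ lowers the degree of $R$. This proves the claim.

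It follows that the values of $u-F$ are roots of $L$. Choose $B\in\cA\setminus\{0\}$ with $BF\in\cA[X]$. The map $B(u-F)$ is additive and $S$-compatible, and it takes finitely many values. For $P\in S$ of large degree, its values on $P\cA$ are divisible by $P$, hence are zero. Since $\cA=P\cA+P'\cA$ for two such primes, we get $u=F$.
\end{proof}

\begin{lemma}\label{lem:exponent}
Let $u$ be a form in one variable with $\beta(u)<\infty$, and let $\ell\geq1$. Suppose that
\begin{equation}\label{eq:relation}
\sum_{i=0}^\ell L_i(u(t^iA))=R(A)\quad\text{for every $A\in\cA$},
\end{equation}
where $R\in\cA[X]$ and the $L_i\in\cA[X]$ are $\F$-linear and not all zero. Then $\beta(u)=a/b$ for some integers $a\geq0$ and $1\leq b\leq\ell$.
\end{lemma}
\begin{proof}
Assume otherwise, so that $\beta:=\beta(u)>0$. We consider only indices $i$ with $L_i\neq0$, and let $q^{j_i}$ be the degree of $L_i$ in $X$. By our assumption, the numbers $j_i+\beta i$ are distinct. Let $k$ be the index for which this number is largest. We can choose $\eta\in(0,\beta)$ and then $\gamma\in(\beta,\beta+\eta/\ell)$ such that
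\begin{equation}\label{eq:gap}
j_i+\gamma i\leq j_k+\gamma k-\eta\quad\text{for $i\neq k$}.
\end{equation}
Put $y_n=\max(0,\deg(u(t^n)))$, so that $h_n(u)=\max_{j\leq n}y_j$. Taking $A=t^m$ in \eqref{eq:relation} gives
\begin{equation}\label{eq:degrees}
q^{j_k}y_{m+k}\leq\max_{i\neq k}q^{j_i}y_{m+i}+O(m+1),
\end{equation}
where an empty maximum is $0$.

The numbers $z_n=\sup_{m\geq n}y_mq^{-\gamma m}$ are finite and non-increasing. Divide \eqref{eq:degrees} by $q^{j_k+\gamma(m+k)}$, use \eqref{eq:gap}, and take the supremum over $m\geq n$. We obtain
$$z_{n+\ell}\leq z_{n+k}\leq q^{-\eta}z_n+O(q^{-\beta n}).$$
Since $\eta/\ell<\beta$, iteration gives $z_n=O(q^{-\eta n/\ell})$. Hence $y_n=O(q^{(\gamma-\eta/\ell)n})$. As $0<\gamma-\eta/\ell<\beta$, this contradicts the definition of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(b)]
Let $\delta=\delta(S)$. Choose $k\geq2$ with $q\sum_{l\geq k}(l+2)q^{-l}\leq\delta/2$, and put $c=\delta q^{-k}/4$. Suppose that $\theta(f)<c$ and that $f$ is not a polynomial map. Since $d_n<2q^n$, Proposition~\ref{prop:reduction} and Lemma~\ref{lem:one variable} give a non-polynomial $S$-compatible form $u$ in one variable, of type $e$ say, with $h_n(u)\leq\delta q^{n-k}/2$ for large $n$.

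For large $N$, consider the following $N+1$ forms of type $e$:
$$(\Pi_j(S)E_j)^e\quad(0\leq j\leq N-k),\qquad u^{q^j}\quad(0\leq j<k).$$
They are $S$-compatible, by Lemma~\ref{lem:expansion}(c) in the case of the first family. For $n\geq N$, the sum of their $h_n$ is at most
$$q\sum_{j=0}^{N-k}(n-j+2)q^j+q^kh_n(u)\leq\delta q^n<d_n(S).$$
By Lemma~\ref{lem:dependence}, they are linearly dependent. The first family is independent, so we get a relation as in Lemma~\ref{lem:algebraic}. Hence $u$ is a polynomial map, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(c)]
Suppose that $f$ is not a polynomial map. Proposition~\ref{prop:reduction} and Lemma~\ref{lem:one variable} give a non-polynomial $S$-compatible form $u$ in one variable, of type $e$ say, with $\beta(u)\leq\beta(f)$. Write $\alpha=\alpha(S)$ and $\beta=\beta(u)$, so that $\beta<1-1/k<\alpha$. Let $\ell\geq0$ be the least integer such that
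$$\alpha+(\ell+1)(\alpha-\beta)>1.$$
Choose $\beta<\beta'<\alpha'<\alpha$ with $\alpha'+(\ell+1)(\alpha'-\beta')>1$. For large $N$, consider the following $S$-compatible forms of type $e$:
$$X^{eq^j}\quad(0\leq j\leq\alpha'N),\qquad u(t^iX)^{q^j}\quad(0\leq i\leq\ell,\ 0\leq j\leq(\alpha'-\beta')N).$$
There are more than $N$ of them. For $n\geq N$, the sum of their $h_n$ is
$$O\bigl(nq^{\alpha'N}+q^{(\alpha'-\beta')N+\beta'n}\bigr)=O(nq^{\alpha'n}),$$
with implied constants independent of $N$ and $n$. This is less than $d_n(S)$ when $N$ is large. Since the $X^{eq^j}$ are independent, Lemma~\ref{lem:dependence} yields a relation \eqref{eq:relation} in which $R$ is additive and the $L_i$ are not all zero.

If $\ell=0$ then $u$ is a polynomial map by Lemma~\ref{lem:algebraic}, a contradiction. So $\ell\geq1$, and Lemma~\ref{lem:exponent} gives $\beta=a/b$ with $1\leq b\leq\ell$. The minimality of $\ell$ implies $\alpha+b(\alpha-\beta)\leq1$, that is,
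\begin{equation}\label{eq:mediant}
\alpha\leq\frac{a+1}{b+1}.
\end{equation}
On the other hand, $a/b<1-1/k$ means that $ka\leq(k-1)b-1$, or equivalently $k(a+1)\leq(k-1)(b+1)$. By \eqref{eq:mediant} we get $\alpha\leq1-1/k$, which is again a contradiction.
\end{proof}

\section{Some examples}\label{sec:examples}
The first example adapts the Hall--Woodall construction, as was done in \cite{BN21} for $S=\cP$.

\begin{proposition}\label{prop:HW}
For every $S\subseteq\cP$, there is a non-polynomial $S$-compatible map $f:\cA\to\cA$ with $h_n(f)\leq d_n(S)$ for every $n$.
\end{proposition}
\begin{proof}
Let $(\epsilon_n)_{n\geq1}$ be a sequence in $\{0,1\}$, and let $A_P$ denote the remainder of $A$ modulo $P$. Set $f=0$ on $\F$. For $A$ of degree $n\geq1$, define inductively $f(A)=R_A+\epsilon_n\Pi_n(S)$. Here $R_A$ is the element of degree less than $d_n(S)$ which is congruent to $f(A_P)$ modulo each prime $P\mid\Pi_n(S)$. Then $f(A)\equiv f(A_P)\bmod P$ for all $A\in\cA$ and $P\in S$, so $f$ is $S$-compatible. Distinct sequences give distinct maps, and only countably many maps are polynomial.
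\end{proof}

This proves the last assertion of Theorem~\ref{thm:main}(b). Taking $d_n(S)=q^{\alpha n+o(n)}$ with $\alpha$ slightly above or slightly below $1-1/k$, we also see that neither inequality in Theorem~\ref{thm:few}(c) can be relaxed on its own.

\begin{proposition}\label{prop:half}
Let $S$ be the set of primes dividing $t^{q^m}+t-1$ for some $m\geq1$, and let $f(A(t))=A(1-t)$. Then $f$ is a non-polynomial $S$-compatible map with $h_n(f)=n$, and $\alpha(S)=1/2$.
\end{proposition}
\begin{proof}
If $P\mid t^{q^m}+t-1$ then $P(1-t)\equiv P(t^{q^m})\equiv0\bmod P$. Since $f$ is a ring homomorphism, it is $S$-compatible. It is not a polynomial map, because $f(A)-A$ vanishes on the infinite set $\F[t^2-t]$ but not at $t$. The polynomial $t^{q^m}+t-1$ is squarefree and divides $t^{q^{2m}}-t$. Hence $d_{2m}(S)\geq q^m$ and $\alpha(S)\geq1/2$. Equality follows from Theorem~\ref{thm:few}(c).
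\end{proof}

The remaining examples come from a series whose two largest terms nearly cancel. Put $T_n=\tau_0+\cdots+\tau_{n-1}=E_{n-1}(t^n)$. Modulo a prime $P$ of degree $n$, this is congruent to the \emph{trace} of $P$, that is, the sum of its roots.

\begin{proposition}\label{prop:example}
Let $e\in\cE$ and $s\in\N$. Let $\Omega\subseteq\F$ have $es$ elements, and suppose that $\Lambda(Z)=\prod_{\omega\in\Omega}(Z-\omega)$ satisfies $\deg_Z(\Lambda-Z^{es})\leq e(s-1)$. Let $S$ be the set of primes with trace in $\Omega$, and define
$$f(X,Y)=\sum_{n\geq0}c_nE_n(X)^{e(s-1)}E_n(Y)^e,\qquad c_n=(-1)^n\Lambda(T_1)\cdots\Lambda(T_n).$$
Then $d_n(S)/d_n\to es/q$, and $f$ is a non-polynomial $S$-compatible map. So is $f(X,X)$ if $es<q$. Moreover,
$$\theta(f)\leq e\max\left(\frac{(s-1)q+1}{q^2},\ \frac{s(2q-1)}{q^3}\right),$$
and for $s\geq2$ the maximum is attained by the first entry.
\end{proposition}
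\begin{proof}
The number $n|S\cap\cP_n|$ counts the elements of degree $n$ over $\F$ with trace in $\Omega$, so it equals $esq^{n-1}+O(q^{n/2})$. This gives the first assertion. Since $c_n$ is a non-zero multiple of $\Pi_n(S)$, the assertions on $f(X,Y)$ and $f(X,X)$ follow from Lemma~\ref{lem:expansion}.

Note that $\deg(c_n)\leq esq^n/(q-1)$. Let $A=at^n+a't^{n-1}+\cdots$ and $B=bt^n+b't^{n-1}+\cdots$ lie in $\cA_{\leq n}$, where $n\geq1$. In $f(A,B)$, the terms of index greater than $n$ vanish. Those of index $n-1$ and $n$ add up to
$$c_{n-1}\Bigl(\bigl((aT_n+a')^{s-1}(bT_n+b')\bigr)^e-(a^{s-1}b)^e\Lambda(T_n)\Bigr).$$
As $e$ is a power of $p$, the second factor is a polynomial in $T_n$ over $\F$ of degree at most $e(s-1)$. So this sum has degree at most
$$eq^{n-1}\left(\frac s{q-1}+s-1\right)=e\,\frac{(s-1)q+1}{q^2}\,D_n.$$
By (E1), the term of index $n-l$ has degree at most $esq^{n-l}(l+1/(q-1))$. Among $l\geq2$, this is largest for $l=2$, where it equals $es(2q-1)q^{-3}D_n$. This proves the bound on $\theta(f)$. Finally, for $s\geq 2$ we have
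$$q((s-1)q+1)-s(2q-1)=(q-1)((s-1)q-s)\geq0,$$
which gives the last assertion.
\end{proof}

We use three special cases.
\begin{itemize}
\item[(i)] Take $e=q/p$, $s=p$, and $\Omega=\F$, so that $\Lambda=Z^q-Z$ and $S=\cP$. We obtain
$$f_0(X,Y)=\sum_{n\geq0}\ \prod_{i=1}^n(t-t^{q^i})\cdot E_n(X)^{q-q/p}E_n(Y)^{q/p}$$
with $\theta(f_0)\leq\kappa$. Equality holds by Theorem~\ref{thm:few}(a). Adding dummy variables, we complete the proof of Theorem~\ref{thm:main}(a).
\item[(ii)] Take $q=p$, $e=1$, $2\leq s<p$, and any $\Omega$ of size $s$. Then $f(X,X)$ shows that the bound in Theorem~\ref{thm:few}(a) is optimal even in one variable.
\item[(iii)] Take $e=s=1$ and $\Omega=\{0\}$. Then $S$ has density $1/q$, and $f$ is a non-polynomial map of one variable with $\theta(f)\leq(2q-1)/q^3<1/q$. So the analogue of Kuperberg's conjecture fails for every $q$.
\end{itemize}

\section{A result for random sets of primes}
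The idea is to hold back one prime of each degree. The other primes leave only countably many candidates for $f$, and the primes held back eliminate each candidate almost surely.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We choose $S$ in two stages. First choose a uniformly random subset $S_n'\subset\cP_n$ of size $k_n-1$ for each $n$, and let $S'=\bigcup_nS_n'$. Then choose $P_n\in\cP_n\setminus S_n'$ uniformly and independently, and let $S=S'\cup\{P_1,P_2,\ldots\}$. Since $k_n\to\infty$, we have
$$d_n(S')=d_n(S)-n(n+1)/2\sim d_n(S).$$

Fix $S'$. Let $\cF$ be the set of non-polynomial $S'$-compatible maps $f$, in any number $r$ of variables, such that $h_n(f)<d_n(S')$ for large $n$ and such that $\theta(f)<\kappa$ if $r\geq2$. Any counterexample to the conclusion of the theorem is an $S$-compatible member of $\cF$. If the bound on $h_n(f)$ holds for $n\geq N$ then, by Lemma~\ref{lem:vanishing}, the map $f$ is determined by $N$ and its restriction to $\cA_{<N}^r$. Hence $\cF$ is countable. (Each further value of $f$ is computed from these data and finitely many of the $S_n'$ by the Chinese Remainder Theorem, so the events considered here are measurable.)

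Let $f\in\cF$, and let $S_f\supseteq S'$ be the set of all primes $P$ such that $f$ is $\{P\}$-compatible. By Theorem~\ref{thm:main}, we have $\delta(S_f)<1$. So there is $\eta>0$ such that $|\cP_n\setminus S_f|\geq\eta|\cP_n|$ for infinitely many $n$. For each such $n$, the probability that $P_n\in S_f$ is at most $1-\eta$. By independence, $f$ is $S$-compatible with probability zero. Summing over $f\in\cF$ and averaging over $S'$ completes the proof.
\end{proof}

\section{A further question}
Propositions~\ref{prop:HW} and~\ref{prop:half} suggest that Theorem~\ref{thm:few}(c) might hold with any real number in $[1/2,1)$ in place of $1-1/k$.

\begin{question}
Let $S\subseteq\cP$ satisfy $\alpha(S)>1/2$. Must every $S$-compatible map $f$ with $\beta(f)<\alpha(S)$ be a polynomial map?
\end{question}

Theorem~\ref{thm:few}(c) gives a positive answer unless $1-1/k\leq\beta(f)<\alpha(S)\leq1-1/(k+1)$ for some $k\geq2$. We have not been able to settle these remaining cases for arbitrary $S$. Our proof shows that a counterexample would lead to an additive one in one variable, satisfying a relation \eqref{eq:relation}, whose exponent is a rational number $a/b$ with $a/b<\alpha(S)\leq(a+1)/(b+1)$.

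\end{document}
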